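# String-like fields in 1+1 dimensions with higher symmetries of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We complete the symmetry classification of string-like scalar fields with a reducible three-dimensional configuration space, previously carried out up to the fifth order. We find all coupled potentials that admit a polynomial symmetry of any order. The list contains one additional system, related to the affine algebra $D_4^{(3)}$. Every system of the list has symmetries of all orders $n\ge5$ prime to 6.

## 1 Introduction

Higher symmetries are an effective test of integrability, but a classification based on them usually fixes the order of the symmetry in advance. For the scalar Klein–Gordon equation, Zhiber and Shabat [2] needed no such restriction. Here we remove it for the Lagrangians

$$L=\tfrac12\left[u_tu_x+\frac{v_tw_x+v_xw_t}{\Delta}\right]+f(u,v,w),\qquad \Delta=vw+c\ \ (c\neq0)\quad\text{or}\quad\Delta=v+w.\tag{1}$$

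The field equations are

$$u_{tx}=f_u,\qquad v_{tx}=\frac{\Delta_v}{\Delta}v_tv_x+\Delta f_w,\qquad w_{tx}=\frac{\Delta_w}{\Delta}w_tw_x+\Delta f_v.\tag{2}$$

Results of Meshkov, quoted in [1, Theorems 5, 6], single out these two metrics among the non-flat reducible ones. We take them as given.

The two-field case goes back to Getmanov [3]. Demskoi and Meshkov [1] computed the symmetries of (2) of orders 3, 4 and 5. They obtained nine potentials for $\Delta=vw+c$ and none for $\Delta=v+w$. Zero curvature representations were then found in [4, 5, 6], and the Liouville-type cases were studied in [7, 8]. The paper [6] still records nine systems and the bound five on the order. Three of the potentials belong to Fateev's families [9], which were derived as non-abelian affine Toda models in [10].

We solve the classification problem for all orders at once (Theorem 8). The list of [1] turns out to be incomplete already in the fifth order. It lacks the potential

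$$f=a\left(v^2w+\tfrac23cv\right)e^{\sqrt2u}+b\,w\,e^{-\sqrt2u},\qquad ab\ne0,$$

which we have not found elsewhere. Nothing further appears in any order. We also prove that each system of the list has infinitely many symmetries (Theorem 9).

## 2 General consideration

All functions are complex analytic, and all statements are local. The potential is *coupled* if it is not of the form $f_1(u)+f_2(v,w)$.

Give the $i$-th $x$-derivative the weight $i$. A *symmetry of order* $n\ge2$ is a solution $\sigma=(\sigma^u,\sigma^v,\sigma^w)$ of the linearization of (2) with the following properties. Its components are polynomials of weight $n$ in the $x$-derivatives, with coefficients depending on $u,v,w$, and at least one of the $n$-th derivatives $u_n,v_n,w_n$ occurs. This is the form used in [1]; other symmetries are not considered. We do not assume that $\sigma$ is variational. The letter $\sigma$ also denotes the corresponding evolutionary derivation.

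Put $\varepsilon=\Delta_{vw}$ and introduce auxiliary variables $y,z$ with $yz=\Delta$:

$$U=u_x,\quad P=v_x/y,\quad Q=w_x/z,\qquad D_xy=\Delta_wQ,\quad D_xz=\Delta_vP.\tag{3}$$

Here $P,Q$ are the classical parafermions (see [11]). We work with polynomials in $U_i=D_x^iU$, $P_i$, $Q_i$, whose coefficients depend on $u,v,w,y$. Assign charge $+1$ to $P_i,z$ and charge $-1$ to $Q_i,y$. Expressions in the original variables are then neutral.

The following vector fields are tangent to $yz=\Delta$ and act on the coefficients:

$$\begin{gathered}L_+=y\partial_v+\Delta_v\partial_z,\quad L_-=z\partial_w+\Delta_w\partial_y,\quad R_+=z\partial_v+\Delta_v\partial_y,\quad R_-=y\partial_w+\Delta_w\partial_z,\\ L_0=[L_-,L_+]=\Delta_w\partial_v-\Delta_v\partial_w+\varepsilon\Gamma,\qquad \Gamma=z\partial_z-y\partial_y.\end{gathered}\tag{4}$$

We have $[L_0,L_\pm]=\mp2\varepsilon L_\pm$, and the $R$'s commute with the $L$'s. Since $\varepsilon\Delta-\Delta_v\Delta_w$ is a nonzero constant, both $L_\pm,L_0$ and $R_\pm,[R_+,R_-]$ are frames. On coefficients $D_x=U\partial_u+PL_++QL_-$, so $\partial_u$ and $R_\pm$ commute with $D_x$.

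Set $D_ty=y\Delta_vv_t/\Delta$. Then (2) gives $[D_t,D_x]y=yL_0f$ and

$$\begin{gathered}D_t=u_t\partial_u+(v_t/z)R_++(w_t/y)R_-+X,\qquad XU_i=D_x^if_u,\quad XP=L_-f,\quad XQ=L_+f,\\ XP_{i+1}=D_xXP_i-(L_0f)P_i,\qquad XQ_{i+1}=D_xXQ_i+(L_0f)Q_i,\end{gathered}\tag{5}$$

where $X$ annihilates the coefficients. We often use the following fact, which is seen from the highest derivative in $G$.

$(*)$ If $G$ has positive weight and $D_xG=gG$, with $g$ zero or of weight one, then $G=0$.

**Theorem 1.** *Every symmetry has the form*

$$\sigma^u=\Theta_u,\qquad\sigma^v=y\Theta_++\Delta_w\Theta_0,\qquad\sigma^w=z\Theta_--\Delta_v\Theta_0,\tag{6}$$

*where the polynomials $\Theta_u,\Theta_\pm,\Theta_0$ have constant coefficients and charges $0,\pm1,0$. Moreover,*

$$D_x\Theta_0=P\Theta_--Q\Theta_+,\qquad \sigma P=D_x\Theta_++2\varepsilon\Theta_0P.\tag{7}$$

*Proof.* Substitute (5) into the linearization of (2). By $(*)$, the coefficients of $u_t,v_t,w_t$ give

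$$\partial_u\sigma^u=\partial_u\sigma^v=\partial_u\sigma^w=0,\qquad R_\pm\sigma^u=R_-\sigma^v=R_+\sigma^w=0,$$
$$D_x(R_+\sigma^v/z)=\sigma(\Delta_vv_x/\Delta),\qquad D_x(R_-\sigma^w/y)=\sigma(\Delta_ww_x/\Delta).$$

These equations do not involve $f$. Put $\sigma z=R_+\sigma^v$ and $\sigma y=R_-\sigma^w$. By the last two equations and $(*)$, this extension of $\sigma$ preserves $yz=\Delta$ and commutes with $D_x$. The remaining terms of the linearized system are

$$D_xX\sigma^u=\sigma f_u,\qquad D_x(X\sigma^v/z)=\sigma R_-f,\qquad D_x(X\sigma^w/y)=\sigma R_+f.\tag{8}$$

Each of the derivations $Z=[\sigma,R_\pm]$ and $Z=[\sigma,\partial_u]$ commutes with $D_x$ and annihilates $u,v,w$. Hence $D_x(Zy/y)=0$, and $Z=0$ by $(*)$. On coefficients write $\sigma=\Theta_u\partial_u+\Theta_+L_++\Theta_-L_-+\Theta_0L_0$. The $\Theta$'s are annihilated by $\partial_u$ and $R_\pm$, so their coefficients are constant. Equations (7) are the $L_0$ and $L_+$ components of $[\sigma,D_x]=0$. ∎

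Fix $\sigma$, and call $f(u,v,w)$ *admissible* if it satisfies (8). The admissible functions form a linear space. Define

$$Af=L_+L_-f=\Delta f_{vw}+\Delta_vf_w,\qquad Bf=L_-L_+f=\Delta f_{vw}+\Delta_wf_v.$$

**Theorem 2.** *A function $f$ is admissible if and only if there are a polynomial $\Phi$ and a polynomial $C$ with constant coefficients such that*

$$D_x\Phi=\sigma f-C,\qquad X\Theta_u=\Phi_u,\qquad X\Theta_\pm=L_\mp\Phi.\tag{9}$$

*The space of admissible functions is invariant under $\partial_u$, $A$ and $B$.*

*Proof.* The operator $D_x$ is injective in positive weight and commutes with $\partial_u,R_\pm$. So (8) implies the compatibility of the equations

$$\Phi_u=X\sigma^u,\qquad R_-\Phi=X\sigma^v/z,\qquad R_+\Phi=X\sigma^w/y.$$

Thus (8) is equivalent to these three equations together with the first equation of (9).

Put $\omega=X\Theta_0-\Gamma\Phi$. Since $zR_-=yL_-+\Delta_w\Gamma$ and $yR_+=zL_+-\Delta_v\Gamma$, the equations for $R_\pm\Phi$ read

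$$y(X\Theta_+-L_-\Phi)=-\Delta_w\omega,\qquad z(X\Theta_--L_+\Phi)=\Delta_v\omega.$$

Apply $X$ to the first equation of (7) and $\Gamma$ to the first equation of (9), using $[\Gamma,L_\pm]=\mp L_\pm$. The difference is

$$D_x\omega=P(X\Theta_--L_+\Phi)-Q(X\Theta_+-L_-\Phi).$$

So either set of equations gives $\omega=0$ by $(*)$, and the two sets are equivalent.

In (9), $f$ is differentiated only by $\partial_u$ and the $L$'s. We may therefore apply $\partial_u$, $R_+R_-$ or $R_-R_+$ to (9). Finally, $R_+R_-f=Af$ and $R_-R_+f=Bf$. ∎

Write $\Theta_u=K+\dots$ and $\Theta_+=\mathcal PP+\dots$, where the dots have higher degree in $P_i,Q_i$. The polynomial $K=a_1U_{n-1}+\dots$ and the differential operator $\mathcal P=a_2D^{n-1}+\dots$ involve only the $U_i$. By (7), $\Theta_-=\mathcal P^\dagger Q+\dots$, where $\dagger$ denotes the formal adjoint. Hence the leading part of $\sigma$ is

$$\left(a_1u_n,\ a_2v_n,\ (-1)^{n-1}a_2w_n\right).$$

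We call $\sigma$ *essential* if $a_2\ne0$, and then normalize $a_2=1$. This notion is invariant under $v\leftrightarrow w$.

In the next statement $v,w$ are parameters, $D$ is the total derivative in $u,U_i$, and $X_0=\sum_i D^i(f_u)\,\partial/\partial U_i$. The subscript $+$ denotes the differential part of a pseudodifferential operator.

**Theorem 3.** *Every admissible $f$ satisfies*

$$DX_0K=Kf_{uu},\qquad D\mathcal Pf_w=Kf_{uw},\qquad D\mathcal P^\dagger f_v=Kf_{uv},\tag{10}$$
$$X_0(\mathcal P)=\left(D^{-1}(Bf)\mathcal P\right)_+-\left(\mathcal P(Af)D^{-1}\right)_++\left[\mathcal P,\textstyle\int L_0f\right].\tag{11}$$

*Proof.* Let $\Phi^0$ be the part of $\Phi$ free of $P_i,Q_i$. Equations (9) give

$$X_0K=\Phi^0_u,\qquad \mathcal P(L_-f)=L_-\Phi^0,\qquad\mathcal P^\dagger(L_+f)=L_+\Phi^0.$$

Also, $D\Phi^0-Kf_u$ has constant coefficients. This proves (10).

Let $\Phi^1$ be the part of $\Phi$ linear in the $P_i$ and free of the $Q_i$. The first equation of (9) gives $DL_-\Phi^1=(Bf)\mathcal PP-PL_-L_+\Phi^0$. Hence $L_-\Phi^1=(D^{-1}(Bf)\mathcal P)_+P$. By (5), the corresponding part of $XP_i$ is $(D^i(Af)D^{-1})_+P-[D^i,\int L_0f]P$. The cubic terms of $\Theta_+$ contribute only in degree two and higher. So $X\Theta_+=L_-\Phi$ yields (11). ∎

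If $\mathcal P=\pi_0D^m+\pi_1D^{m-1}+\dots$ with $\pi_0\neq0$, then (11) gives $X_0\pi_0=0$. For $m\ge1$ its right-hand side begins with $(m+1)\pi_0(L_0f)D^{m-1}$.

**Theorem 4.** *Let $\sigma$ be essential. Every admissible $f$ has degree at most two in each of $v,w$, and at most one if $n$ is even. There is a constant $\beta$ such that every admissible $f$ satisfies*

$$L_0f=\beta f_u.\tag{12}$$

*If $\beta=0$, there are constants $b_1,b_2$ such that every admissible $f$ satisfies*

$$b_1f_{uu}+2b_2f_u+nAf_u=0.\tag{13}$$

*Proof.* Put $U_i=Q_i=0$. Then $\Theta_+=P_{n-1}$ and the other $\Theta$'s vanish. With $V=v/y$ we have $L_+=\partial_V$ and $P=V_x$. By (8), $V^{(n)}\varphi_V$ is a total derivative for $\varphi=f_u$ and $\varphi=R_\pm f$.

The Euler operator shows that $V^{(n)}g(V)$ is a total derivative only if $g''=0$, and for even $n$ only if $g'=0$. Therefore $L_+^3f=y^3f_{vvv}$ is annihilated by $\partial_u,R_\pm$. It is thus constant, and hence zero. The same argument applies to $f_{vv}$ for even $n$, and to $w$.

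By weight, $\mathcal P=D^{n-1}+n\beta UD^{n-2}+(b_1U_1+b_2U^2)D^{n-3}+\dots$. The coefficient of $D^{n-2}$ in (11) gives (12). If $\beta=0$ and $n\ge3$, the coefficient of $D^{n-3}$ gives (13).

If $\beta=0$ and $n=2$, then $\mathcal P=D$, and (10) gives $(1-a_1)f_{uw}=(1+a_1)f_{uv}=0$. Together with $L_0f=0$ this forces $f_{uv}=f_{uw}=0$. So (13) holds with $b_1=b_2=0$. ∎

For $\Delta=vw+c$, the polynomials allowed by Theorem 4 have a basis $\varphi_{rs}=v^rw^s+\text{lower terms}$, $0\le r,s\le2$, with

$$A\varphi_{rs}=s(r+1)\varphi_{rs},\qquad B\varphi_{rs}=r(s+1)\varphi_{rs}.$$

In particular $\varphi_{r0}=v^r$, $\varphi_{11}=vw+c/2$ and $\varphi_{21}=v^2w+2cv/3$. The nine pairs of eigenvalues are distinct. By Theorem 2, each term of an admissible $f=\sum f_{rs}(u)\varphi_{rs}$ is therefore admissible.

For $\Delta=v+w$ we have $B-A=\partial_v-\partial_w$, and $A=\Delta\partial_\Delta^2+\partial_\Delta$ on functions of $\Delta$. For both metrics, the only such polynomials annihilated by $A$ and $B$ are the constants.

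**Theorem 5.** *Let $\mathcal P\ne0$, and let $g=\gamma u+g_0(v,w)$ be admissible, with $\gamma$ constant and $Ag,Bg$ not both zero. Then $\sigma$ is essential and no admissible potential is coupled.*

*Proof.* By (10), $\mathcal P1=0$ if $g_w\ne0$, and $\mathcal P^\dagger1=0$ if $g_v\ne0$. So the part $\hat{\mathcal P}$ of $\mathcal P$ of highest degree in the $U_i$ has order $m\ge1$.

Here $X_0=\gamma\,\partial/\partial U$ lowers this degree, while the right-hand side of (11) preserves it. Hence the right-hand side vanishes for $\hat{\mathcal P}$. Its leading coefficient gives $L_0g=0$. Thus $Ag=Bg\ne0$, and both $g_v$ and $g_w$ are nonzero.

The equation now reads $D^{-1}\hat{\mathcal P}=\hat{\mathcal P}D^{-1}$, so $\hat{\mathcal P}$ has constant coefficients. Therefore $\mathcal P=a_2D^{n-1}$ and $\beta=b_1=b_2=0$. By (12) and (13), $Af_u=Bf_u=0$ for every admissible $f$. So $f_u$ depends on $u$ only. ∎

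The next step uses a singular solution of the Liouville equation, in the spirit of [12]. If $e^{ku}g(v,w)\neq0$ is admissible and $k\neq0$, we may substitute

$$U=-\frac2{kx},\qquad e^{ku}g=\frac2{k^2x^2}\tag{14}$$

into (10) and (11). Then $X_0$ acts as $d/dx$. The polynomial $K$ becomes a multiple of $x^{-n}$ satisfying $K''=2K/x^2$. Since $n\ge2$, we get $K=0$ on (14).

**Theorem 6.** *Let $\Delta=vw+c$, let $\sigma$ be essential, and let $e^{ku}\varphi_{jj}$ be admissible with $j\ge1$ and $k\ne0$. Then $k^2>0$, and $ue^{ku}\varphi_{jj}$ is not admissible.*

*Proof.* On (14) we have $Af=Bf=\mu/x^2$ with $\mu=2j(j+1)/k^2$. Also $\mathcal Px^\nu=\Pi(\nu)x^{\nu-n+1}$ for a monic polynomial $\Pi$. By (10), both $\mathcal P$ and $\mathcal P^\dagger$ annihilate $x^{-2}$. So the projections in (11) may be dropped. Applying (11) to $x^\nu$ gives

$$\Pi(\nu)\frac{(\nu-n)(\nu-n+1)-\mu}{\nu-n}=\Pi(\nu-1)\frac{\nu(\nu+1)-\mu}{\nu+1}.$$

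A rational solution is unique up to a factor. Hence

$$\Pi(\nu)=\frac{\prod_{i=0}^{n-1}\left[(\nu-i)(\nu-i+1)-\mu\right]}{\prod_{i=-1}^{n-1}(\nu-i)}.$$

Regularity at $\nu=-1$ forces $\mu=M(M+1)$ with an integer $M\ge1$, so $k^2>0$. The zero of $\Pi$ at $\nu=-2$ is then simple. If $ue^{ku}\varphi_{jj}$ were admissible, (10) would give $D\mathcal P(x^{-2}\ln x)=0$. This requires a double zero. ∎

The main restriction comes from a family of solutions on which $\sigma$ becomes linear.

**Theorem 7.** *Let $\Delta=vw+c$, let $\sigma$ be essential, and let $e^{ku}\varphi_{rs}$ be admissible with $r\geq1$. Put $\ell=k^2+2rs$.*

1. *If $r=2$, then $\ell=2(r+s)$. If $r=1$, then $\ell=2(r+s)/m$ with $m\in\{1,2,3\}$.*
2. *Let $e^{k'u}\varphi_{r's'}$ also be admissible, and put $\kappa=kk'+rs'+sr'$. If $(r,r')=(2,1)$, then $\kappa=0$. If $(r,r')=(1,0)$, then $\kappa\in\{0,-\ell/2,-\ell\}$.*

*Proof. The flat limit.* The scaling $(v,y,c)\to(\lambda v,\lambda y,\lambda c)$ preserves $P$, $Q$ and the form (6), and it multiplies $\varphi_{rs}$ by $\lambda^r$. So the same $\Theta$'s satisfy the determining equations for all $c\neq0$. These equations are rational in $c$, hence they also hold for $c=0$. There we may take $y=w$, $z=v$, and (2) becomes

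$$(u,\ln v,\ln w)_{tx}=(k,s,r)\,e^{ku}v^rw^s.\tag{15}$$

The components of $\theta=(\sigma^u,\sigma^v/v,\sigma^w/w)$ are polynomials with constant coefficients in the $x$-derivatives of $u,\ln v,\ln w$. For constant $u$ and $w$ we have $\theta=(0,v_n/v,0)$.

Two densities are mapped by $\sigma$ to total derivatives. The first is $\varphi'=e^{k'u}v^{r'}w^{s'}$. Indeed, the determining equation for this potential is $D_x(X\theta)=(k',s',r')\,\sigma\varphi'$. The second is $P/v^2=v_x/(v^2w)$, because (6) and (7) give $\sigma(P/v^2)=D_x(\Theta_+/v^2)$. The primitives are polynomials of the same kind as $\theta$, multiplied by $\varphi'$ and $1/(vw)$ respectively.

*The family.* Let $\mathcal R=\mathbb C[S,V^{\pm1},V',V'',\dots]$ with $S'=V^r$. Give $V^{(i)}$ degree 1 and $S$ degree $r$. The kernel of $D_x$ on $\mathcal R$ is $\mathbb C$. System (15) has the solution

$$u=k\chi,\qquad v=Ve^{s\chi},\qquad w=e^{r\chi},\qquad \chi=-\frac2\ell\ln\left(1-\tfrac12\ell tS\right)\in\mathcal R[[t]],$$

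where $\chi=tS$ if $\ell=0$.

Define a derivation $\tilde\sigma$ commuting with $D_x$ by $\tilde\sigma V=V^{(n)}$ and $\tilde\sigma S=\Sigma$, where $\Sigma'=rV^{r-1}V^{(n)}$. Such a polynomial $\Sigma$ exists, since $n$ is odd when $r=2$.

On the family, $\theta$ and $\tilde\sigma(u,\ln v,\ln w)$ satisfy the same linearized equation and agree at $t=0$. The lowest coefficient of their difference, at $t^j$ say, is therefore annihilated by $D_x$. It has degree $rj>0$, so it vanishes. Hence $\sigma=\tilde\sigma$ on the family.

There the first density equals $V^{r'}e^{\kappa\chi}$. Since $\partial\chi/\partial S=te^{\ell\chi/2}$, integration by parts turns the second into $-rtV^{r-1}e^{(\ell/2-r-s)\chi}$. Thus assertion 1 is the conclusion of assertion 2 for $r'=r-1$ and $\kappa=\ell/2-r-s$. It remains to derive that conclusion from

$$\tilde\sigma\left(V^{r'}e^{\kappa\chi}\right)\in D_x\mathcal R[[t]].\tag{16}$$

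*The case $(r,r')=(1,0)$.* The coefficient of $t^3$ in $e^{\kappa\chi}$ is $\kappa(\kappa+\ell/2)(\kappa+\ell)S^3/6$. As in Theorem 4, $\tilde\sigma S^3=3S^2S^{(n)}$ is not a total derivative. So this coefficient vanishes.

*The case $(r,r')=(2,1)$.* The coefficient of $t$ is $\kappa VS$, and

$$\tilde\sigma(VS)=(V^{(n-1)}S)'+V\Sigma-V^2V^{(n-1)}.$$

Suppose the last two terms have a primitive of degree 3 in $\mathcal R$. It cannot contain $S$, since the coefficient of the highest power $S^j$ would be a constant of degree $3-2j\neq0$. But on $\xi_1+\xi_2+\xi_3=0$ the symmetrized symbol of these terms is

$$-\tfrac13(\xi_1^n+\xi_2^n+\xi_3^n)(\xi_1^{-1}+\xi_2^{-1}+\xi_3^{-1})\not\equiv0.$$

So they are not a total derivative, and $\kappa=0$. ∎

## 3 Systems admitting higher symmetries

**Theorem 8.** *Let $f$ be coupled, and let (2) admit a symmetry $\sigma$ of any order $n\ge2$. If $\sigma$ is not essential, then $f=g(v,w)e^{ku}+\mathrm{const}$. If $\sigma$ is essential, then $\Delta=vw+c$. In that case, up to an additive constant and the changes $u\to-u$ and $v\leftrightarrow w$, the potential is one of the following, with constants $a,b$:*

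$$f=ave^{\sqrt2u}+bwe^{-\sqrt2u},\tag{17}$$
$$f=av^2e^{2u}+bw^2e^{-2u},\tag{18}$$
$$f=av^2e^{2u}+bwe^{-u},\tag{19}$$
$$f=ave^{u}+bwe^{-u},\tag{20}$$
$$f=(vw+c/2)\left(ae^{\sqrt2u}+be^{-\sqrt2u}\right),\tag{21}$$
$$f=a(vw+c/2)e^{\sqrt2u}+be^{-\sqrt2u},\tag{22}$$
$$f=a(vw+c/2)e^{\sqrt2u}+be^{-2\sqrt2u},\tag{23}$$
$$f=a(v^2w+2cv/3)e^{\sqrt2u}+bwe^{-\sqrt2u},\tag{24}$$
$$f=ave^{\sqrt{2/3}\,u}.\tag{25}$$

Every potential $g(v,w)e^{ku}$ has inessential symmetries; these are the ones set aside in [1]. That paper contains (17)–(23), (25), and the case $b=0$ of (24).

*Proof.* **Inessential symmetries.** Here $a_2=0$ and $a_1\ne0$. The coefficients of $U_{n-1}$ in (10) give $f_{uw}=k_1f_w$ and $f_{uv}=k_2f_v$ with constants $k_1,k_2$. We may assume $f_{uw}\ne0$. Then $k_1\neq0$ and $\mathcal P\ne0$. The leading coefficient $\pi_0$ of $\mathcal P$ has positive weight, and $X_0\pi_0=0$.

Consider the functions $h(u)$ for which $X_h=\sum D^i(h)\,\partial/\partial U_i$ annihilates $\pi_0$. They form a linear space invariant under $\partial_u$. Suppose its dimension exceeds one. At a generic point we can then choose $(h,h')=(1,0)$ and $(h,h')=(0,1)$. So the part of $\pi_0$ of lowest degree is annihilated by $\partial/\partial U$ and by $\sum_{i\ge1}U_{i-1}\partial/\partial U_i$. Their repeated commutators give all the $\partial/\partial U_i$, which is impossible.

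Hence $f_{uu}=kf_u$, and necessarily $k=k_1$. Thus $f=e^{ku}g+g_0$, where $g_0=f-f_u/k$ is admissible and depends on $v$ only. Since $Bg_0=\Delta_wg_0'$, Theorem 5 shows that $g_0$ is constant.

From now on $\sigma$ is essential. By Theorem 5,

$(**)$ no function $\gamma u+g_0(v,w)$ with nonconstant $g_0$ is admissible.

**The case $\Delta=v+w$.** Let $\beta\ne0$. The operator $L_0=\partial_v-\partial_w$ is nilpotent on polynomials. So (12) shows that $f$ is a polynomial in $u$, of positive degree. A suitable $u$-derivative of $f$ is an admissible function $ug_1+g_0$ with $g_1\ne0$. By $(**)$, first $g_1$ and then $g_0$ is constant. This contradicts (12).

Let $\beta=0$. Then $f_u$ is a polynomial in $\Delta$ of degree one or two. So one of $f_u$, $Af_u$ is an admissible function $h=h_1(u)\Delta+h_0(u)$ with $h_1\neq0$. Equation (13) gives

$$b_1h_1'+2b_2h_1=0,\qquad b_1h_0'+2b_2h_0+nh_1=0.$$

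Hence $b_1\ne0$, and $h_1$ is a multiple of $e^{ku}$. If $k=0$, then $h_0$ is linear, contrary to $(**)$.

If $k\ne0$, apply (11) to the admissible function $h_1=Ah$. It gives $X_0(\mathcal P)=0$. So on (14) we have $\mathcal P=D^{n-1}$ and $K=0$. Now (10) for $h$ gives $D^nx^{-2}=0$, which is false. This metric is therefore excluded.

**The case $\Delta=vw+c$, $\beta\ne0$.** By (12) and $(**)$, $f$ is a constant plus a combination of terms $e^{ku}\varphi_{rs}$ with $r\ne s$ and $k=(r-s)/\beta$. For $r>s$, Theorem 7(1) leaves only

$$(r,s)=(1,0),\ k^2\in\{2,1,2/3\};\qquad (r,s)=(2,0),\ k^2=4;\qquad (r,s)=(2,1),\ k^2=2.$$

Changing the sign of $u$ if necessary, we have $\beta>0$. The terms with $r<s$ are the images of these under $(u,v,w)\to(-u,w,v)$. There are three possibilities.

- $\beta=1/\sqrt2$. The terms are $(1,0)$, $(2,1)$ and their images. The term $(2,1)$ cannot accompany $(1,0)$ or $(1,2)$, because $\kappa=3$ in both cases, contrary to Theorem 7(2). This leaves (17) and (24).
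- $\beta=1$. The terms are $(1,0)$, $(2,0)$ and their images. The term $(2,0)$ cannot accompany $(1,0)$, because $\kappa=2$. This leaves (18), (19) and (20).
- $\beta=\sqrt{3/2}$. The terms are $(1,0)$ and $(0,1)$. They cannot occur together, because $\kappa=1/3$ and $\ell=2/3$. This leaves (25).

**The case $\Delta=vw+c$, $\beta=0$.** Now $f=f_0(u)+f_1(u)\varphi_{11}+f_2(u)\varphi_{22}$. For $j\geq1$, put $U=1$ and $U_1=U_2=\dots=0$ in $D\mathcal Pf_j=Kf_j'$. This gives a linear equation of order $n$ for $f_j$ with constant coefficients.

By invariance under $\partial_u$, $(**)$ and Theorem 6, $f_j$ is a combination of exponentials $e^{ku}$ with $k^2>0$, each separately admissible. For $j=2$, Theorem 7(1) gives $k^2+8=8$, so $f_2=0$. For $j=1$ it gives $k^2+2=4/m$, so $k^2=2$.

Since $f$ is coupled, we may assume that $e^{\sqrt2u}$ occurs in $f_1$. Then (13) gives

$$\sqrt2\,b_1+2b_2+2n=0,\qquad b_1f_0''+2b_2f_0'=0.$$

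If $e^{-\sqrt2u}$ also occurs in $f_1$, then $b_1=0$ and $f_0$ is constant. This is (21). Otherwise $f_0'$ is a multiple of some $e^{k'u}$, because $(b_1,b_2)\neq(0,0)$. Assume $f_0'\ne0$.

If $k'=0$, the function $u$ is admissible. Then (10) and (11) give $\partial K/\partial U=\partial\mathcal P/\partial U=0$. For constant $U$, equation (10) becomes $D^ne^{\sqrt2u}=0$, which is false. So $k'\ne0$, and Theorem 7(2) gives $\sqrt2k'\in\{-2,-4\}$. These are (22) and (23). ∎

## 4 Zero curvature representations and existence of symmetries

**Theorem 9.** *For $\Delta=vw+c$, each of the potentials (17)–(25) admits essential symmetries of every order $n\ge5$ prime to 6.*

For (17)–(24) we use the non-abelian Toda construction [13, 10] and the Drinfeld–Sokolov method [14, 15]. For (25) we give the conserved densities explicitly.

*Proof.* **Reduction to densities.** Let $h$ be a neutral polynomial of weight $n+1$ with constant coefficients. Put

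$$\Theta_u=\delta h/\delta U,\qquad\Theta_+=\delta h/\delta Q,\qquad\Theta_-=\delta h/\delta P.$$

By neutrality, the first equation of (7) has a polynomial solution $\Theta_0$. Integration by parts in (5) gives $D_th\equiv\sigma^uf_u+\sigma^vf_v+\sigma^wf_w$ modulo total $x$-derivatives, with $\sigma$ as in (6). The same identity holds off the equations, with $f_u,f_v,f_w$ replaced by their expressions from (2).

So if $h$ is a conserved density, then $\sigma$ is its characteristic, and it is a symmetry by Noether's theorem [16]. It is essential if the part of $h$ bilinear in $P,Q$ and free of $U$ is not a total derivative.

Each listed potential satisfies (12) for some $\beta$. Add $\beta u_ty$ to $D_ty$. This does not affect neutral expressions, and now $D_t$ commutes with $D_x$. Put

$$p=e^{\beta u}P,\qquad q=e^{-\beta u}Q,\qquad E_\pm=e^{\mp\beta u}L_\pm.$$

Then $D_tU=f_u$, $D_tp=E_-f$ and $D_tq=E_+f$. On coefficients, $D_x=U\partial_u+pE_++qE_-$.

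**The representation for (17)–(24).** Write $f=f_1+f_2$, with $f_i$ proportional to $e^{k_iu}\varphi_{r_is_i}$. Here $r_i-s_i=\beta k_i$, $k_1k_2<0$ and $\beta^2<2$. In the Euclidean plane take vectors $H,\alpha$ with $(H,H)=1$, $(\alpha,\alpha)=2$ and $(\alpha,H)=-\beta$. Put $\alpha_i=k_iH-s_i\alpha$. Then

$$(\alpha,\alpha_i)=-(r_i+s_i),\qquad(\alpha_i,\alpha_j)=k_ik_j+r_is_j+s_ir_j.$$

So $\alpha,\alpha_1,\alpha_2$ have the Gram matrix of the simple roots of an affine algebra:

| $f$ | (17) | (18) | (19) | (20) | (21) | (22) | (23) | (24) |
|---|---|---|---|---|---|---|---|---|
| type | $A_2^{(1)}$ | $C_2^{(1)}$ | $A_4^{(2)}$ | $D_3^{(2)}$ | $C_2^{(1)}$ | $D_3^{(2)}$ | $A_4^{(2)}$ | $D_4^{(3)}$ |
| $N$ | 2 | 2 | 6 | 4 | 2 | 4 | 6 | 6 |

Let $\mathfrak g$ be the corresponding loop algebra [17, Ch. 7, 8], graded by $\deg\alpha=0$ and $\deg\alpha_i=1$. It is invariant under multiplication by a loop parameter $\zeta$ of degree $N$. Here $N$ is the order of the twist times the degree of the null root.

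The subalgebra $\mathfrak g_0$ is spanned by $H,\alpha,e_\pm$, with $[e_+,e_-]=\alpha$ and $(e_+,e_-)=1$. It acts on functions by $H\mapsto\partial_u$, $\alpha\mapsto-L_0$, $e_\pm\mapsto E_\pm$. The space $\mathfrak g_1$ is the sum of two irreducible $\mathfrak g_0$-modules of dimensions $r_i+s_i+1$. Let $\Lambda_i$ be a vector of weight $k_iH$ in the $i$-th module, and put $\Lambda=\Lambda_1+\Lambda_2$.

The function $e^{k_iu}\varphi_{r_is_i}$ has the same weight as $\Lambda_i$. It is an eigenvector of $E_\pm E_\mp$ and is annihilated by $E_+^{r_i+1}$ and $E_-^{s_i+1}$. So it generates an isomorphic module. Hence there is a $\mathfrak g_{-1}$-valued function $\Xi$ such that $Y\mapsto(\Xi,Y)$ is a homomorphism of $\mathfrak g_0$-modules with $(\Xi,\Lambda_i)=f_i$.

Put $J=UH+pe_++qe_-$. The homomorphism property gives $D_x\Xi+[J,\Xi]=0$. It also gives $([\Lambda,\Xi],Z)=Zf$ for $Z\in\mathfrak g_0$, and therefore

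$$[\Lambda,\Xi]=f_uH+(E_-f)e_++(E_+f)e_-=D_tJ.$$

Thus the field equations take the form

$$[D_x+J+\Lambda,\ D_t+\Xi]=0.\tag{26}$$

Let $Y_0$ be the Cartan element with $(Y_0,H)=0$ and $(Y_0,\alpha)=1$. It commutes with $\Lambda$, and conjugation by $y^{Y_0}$ removes $y$ from (26).

**The densities for (17)–(24).** Let $*$ be the antilinear Chevalley anti-involution. The Hermitian form $(Y,Z^*)$ is positive definite on $\mathfrak g$ [17, Theorem 11.7]. We have $[\Lambda_1,\Lambda_2^*]=0$, and $[\Lambda_i,\Lambda_i^*]$ is a positive multiple of $k_iH$. Since $k_1k_2<0$, we can scale the $\Lambda_i$ so that $[\Lambda,\Lambda^*]=0$.

Then $\operatorname{ad}\Lambda$ is normal. So $\mathfrak g=\mathfrak k\oplus\mathfrak m$, where $\mathfrak k=\ker\operatorname{ad}\Lambda=\ker\operatorname{ad}\Lambda^*$ and $\mathfrak m=\operatorname{im}\operatorname{ad}\Lambda$.

If $n$ is prime to 6, then $n\equiv\pm1\pmod N$. Accordingly put $\Lambda^{(n)}=\zeta^{(n-1)/N}\Lambda$ or $\Lambda^{(n)}=\zeta^{(n+1)/N}\Lambda^*$. This element has degree $n$, is central in $\mathfrak k$, and acts invertibly on $\mathfrak m$.

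Solving degree by degree, we find $T=\sum_{j\ge1}T_j$, with $T_j\in\mathfrak m_{-j}$ differential polynomials in $J$, such that

$$e^{\operatorname{ad}T}(D_x+J+\Lambda)=D_x+\Lambda+\sum_{j\ge0}h_j,\qquad h_j\in\mathfrak k_{-j}.$$

The transformed $t$-operator also takes values in $\mathfrak k$, since otherwise its highest $\mathfrak m$-component would commute with $\Lambda$. Pairing the transformed equation (26) with $\Lambda^{(n)}$ shows that $h=(\Lambda^{(n)},h_n)$ is a conserved density. It has weight $n+1$. The construction commutes with $\operatorname{ad}Y_0$, so $h$ is neutral and has constant coefficients as a polynomial in $U_i,P_i,Q_i$.

The element $H$ lies in $\mathfrak m$, being proportional to $[\Lambda,\Lambda_1^*]$. The elements $e_\pm$ also lie in $\mathfrak m$. Indeed, they span eigenspaces of $\operatorname{ad}Y_0$ in $\mathfrak g_0$, and they do not commute with $\Lambda$, because some $r_i\geq1$ and some $s_i\geq1$.

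To first order in $J$ we have $T_n=(-D_x)^{n-1}(\operatorname{ad}\Lambda)^{-n}J$. So the quadratic part of $h$ is

$$\tfrac12\left(\Lambda^{(n)},[T_n,J]\right)=\tfrac12\left(MD_x^{n-1}J,\,J\right),\qquad M=\operatorname{ad}\Lambda^{(n)}(\operatorname{ad}\Lambda)^{-n}.$$

The operator $M$ is invertible, symmetric because $n$ is odd, and commutes with $\operatorname{ad}Y_0$. Hence $Me_\pm=\mu e_\pm$ with $\mu\ne0$. Modulo total derivatives, $h$ contains $\mu P_{n-1}Q$, and the symmetry is essential.

**The densities for (25).** Here $k=\sqrt{2/3}$ and $\beta=1/k$. Put $\rho=kU/2$, $\xi=f/3$ and $\eta=E_+f/3$, and let primes denote $D_x$. Then

$$D_t\rho=\xi,\quad D_tp=0,\quad D_tq=3\eta,\qquad\xi'=2\rho\xi+p\eta,\quad\eta'=-\rho\eta+q\xi.$$

Define

$$q_1=q'+\rho q,\qquad q_2=q_1'-\rho q_1-\tfrac23pq^2,\qquad q_3=q_2'-3\rho q_2-pqq_1.$$

We find successively $D_tq_1=4q\xi$, $D_tq_2=3q_1\xi$ and $D_tq_3=-2pq^2\xi$. For odd $n\ge5$, let $W$ be the quadratic polynomial with $W'=pp^{(n-4)}$. Then

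$$h=p^{(n-4)}q_3-W\left(\tfrac12q_1^2+\tfrac29pq^3\right)$$

satisfies $D_th=-2(Wq^2\xi)'$. Its quadratic part is $P_{n-4}Q_3$, so it yields an essential symmetry of order $n$. ∎

The fifth-order symmetry of the new system (24) can also be checked without Lie algebras. Put $\beta=1/\sqrt2$, $\rho=\beta U$ and

$$T_\pm=\rho'\pm(\rho^2+pq),\quad G=p'+\rho p,\quad G_1=p'-3\rho p,\quad G_2=(D_x-3\rho)(D_x-\rho)q-3pq^2.$$

Integration by parts shows that the following two densities differ by a total derivative:

$$h_{\rm I}=T_+'^{\,2}+2T_+^3-Gq'''+9T_+Gq'-3T_+'Gq+\tfrac{27}4G^2q^2,$$
$$h_{\rm II}=T_-'^{\,2}-2T_-^3+G_1'G_2+\tfrac34G_1^2q^2.$$

For $a=0$, $D_t$ annihilates $q$, $G$ and $T_+$, so $D_th_{\rm I}=0$. For $b=0$, it annihilates $G_1$ and $T_-$, while $D_tG_2=G_1E_+^2f$ and $(E_+^2f)'=\frac32D_t(q^2)$. Hence $D_th_{\rm II}=\frac12(G_1^2E_+^2f)'$. By linearity in $f$, the density $h_{\rm I}$ is conserved for all $a,b$.

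Theorems 8 and 9 together show that a coupled system (2) with one essential symmetry has infinitely many, and that one of them has order five.
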